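\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bs}{\mathbf{s}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1:}\ }
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Covert Coding Theorems with Channel-State Information at the Transmitter}
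\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Wang, Khisti, and Wornell bounded the covert capacity of a state-dependent discrete memoryless channel whose transmitter knows the states causally or noncausally. Their bounds meet when the secret key is long enough. We give a short, self-contained proof of these bounds, with the same key rates and cardinality bounds. We use the exponential-race code of Li and Anantharam, and show that one inequality for the winners of two races controls both its error probability and the relative entropy at the warden. The proof needs no sub-codebooks, typical sets, or soft-covering lemma. The encoder is deterministic, and the causal case is a special case of the noncausal one. The same argument covers the Gaussian channel without quantization.
\end{abstract}

\section{Introduction}
A transmission is covert if a warden who watches the channel cannot tell it from silence. On most memoryless channels, the amount of information that can be sent covertly in $n$ channel uses grows only like $\sqrt n$ \cite{bash,wang,bloch}. Lee, Wang, Khisti, and Wornell \cite{lee} showed that the rate can become positive when the channel has an independent and identically distributed (IID) state and the transmitter has channel-state information (CSI). With a long enough key, the covert capacity is given by the formula of Shannon \cite{shannon} for causal CSI and by that of Gelfand and Pinsker \cite{gp} for noncausal CSI, with a constraint on the warden's output distribution.

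The hard part of this result is the noncausal lower bound. The proof in \cite{lee} gives each message and key a sub-codebook, from which a randomized likelihood encoder picks a word. It compares the resulting distribution with an idealized one, applies soft covering \cite{han,cuff} to the idealized distribution, and converts total variation into relative entropy. Reliability and cost need a separate typicality analysis, and the sub-codebook rate is eliminated at the end. The later works \cite{keyless,action}, which treat keyless communication and action-dependent states, also rely on likelihood encoding.

We give a direct proof. Each triple of key, message, and auxiliary sequence receives an exponential random variable, and the encoder and the decoder each pick the winner of a weighted race among these variables. Averaged over the codebook, the warden's output then has exactly the desired distribution. The key step is Lemma~\ref{lem:race}: learning the winner of one race at most doubles the chance that any \emph{other} contestant wins a second race. In the warden's output distribution this factor of two affects only one message--key pair among exponentially many. One application of Jensen's inequality therefore bounds the relative entropy.

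The closest work in technique is that of Li and Anantharam \cite{pml}, which builds on the Poisson functional representation \cite{sfrl}. For each value of the key, our code is the finite-alphabet form of their Gelfand--Pinsker code \cite[Sec.~IV]{pml}, and our error bound is a weak form of theirs. They also treat resolvability in total variation for channels without state, and Liu and Li \cite{liu} apply their method to information hiding and compound wiretap channels. The probability that two races have the same winner is studied in \cite{pml,angel,daliri}. Bounding a relative entropy by conditioning on the transmitted word and applying Jensen's inequality is a standard device for IID codebooks \cite{hayashi,hou}. To our knowledge, the factor-two bound and the covertness analysis based on it are new. Our converse is assembled from standard arguments \cite{gp,egk}, arranged so that one proof covers both kinds of CSI.

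Section~\ref{sec:model} describes the model, and Section~\ref{sec:main} states the theorems of \cite{lee} for discrete memoryless channels (DMCs). The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:examples} recovers the binary and Gaussian examples, and Section~\ref{sec:end} closes the paper.

\section{Problem Formulation}\label{sec:model}
We use the model of \cite{lee}, with information measured in nats. The input, state, receiver, and warden alphabets $\cX,\cS,\cY,\cZ$ are finite. The states are IID with probability mass function (PMF) $P_S$, and the channel $P_{Y,Z|S,X}$ is memoryless and without feedback. A silent transmitter sends $x_0\in\cX$, in which case the warden's outputs are IID with PMF
\[
Q_0(z)=\sum_s P_S(s)P_{Z|S,X}(z|s,x_0).
\]
The input $x$ costs $b(x)\ge0$, and $b(x^n)=\frac1n\sum_i b(x_i)$.

The message $M$ and the key $K$ are uniform on sets $\cM$ and $\cK$ of sizes $\lceil e^{nR}\rceil$ and $\lceil e^{nR_K}\rceil$, and $M,K,S^n$ are independent. The input $X_i$ is a function of $(M,K,S^i)$ when the CSI is causal, and of $(M,K,S^n)$ when it is noncausal. The decoder computes $\hat M$ from $(Y^n,K)$. Let $\widehat P_{Z^n}$ be the distribution of $Z^n$ under the code, and put
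\[
P_e=\Pr(\hat M\ne M),\qquad \Delta=D(\widehat P_{Z^n}\|Q_0^{\times n}),\qquad \bar b=\E[b(X^n)].
\]
Given $R_K\ge0$ and $B\ge0$, a rate $R\ge0$ is \emph{achievable} if some sequence of codes has $P_e\to0$, $\Delta\to0$, and $\limsup\bar b\le B$. The covert capacity is the supremum of the achievable rates. We write $C_{\rm c}$ for causal CSI and $C_{\rm nc}$ for noncausal CSI. A supremum or maximum over the empty set is taken to be zero.

\section{Main Results for DMCs}\label{sec:main}
A conditional PMF $P_{U|S}$ on a finite set $\cU$ and a function $x(u,s)$ determine a joint distribution of $(U,S,X,Y,Z)$, in which $S\sim P_S$, $X=x(U,S)$, and $(Y,Z)$ is the channel output. We call the pair \emph{admissible} if $P_Z=Q_0$ and $\E[b(X)]\le B$. When $U$ is independent of $S$, we denote it by $V$. Define
\begin{align*}
d_{\rm c}&=\min\{|\cX|+|\cY|+|\cZ|-2,\ (|\cX|-1)|\cS|+1\},\\
d_{\rm nc}&=\min\{|\cX|+|\cY|+|\cZ|+|\cS|-3,\ |\cX||\cS|\}.
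\end{align*}
The next four statements are Theorems 1--4 of \cite{lee}. They hold for all $R_K\ge0$ and $B\ge0$.

\subsection{Causal CSI at the Transmitter}
\begin{theorem}\label{thm:uc}
We have $C_{\rm c}\le\max I(V;Y)$, where the maximum runs over the admissible pairs $P_V$, $x(v,s)$ with $|\cV|\le d_{\rm c}$.
\end{theorem}
\begin{theorem}\label{thm:lc}
We have $C_{\rm c}\ge I(V;Y)$ for every admissible pair $P_V$, $x(v,s)$ that satisfies $I(V;Z)-I(V;Y)<R_K$.
\end{theorem}

\subsection{Noncausal CSI at the Transmitter}
\begin{theorem}\label{thm:un}
We have $C_{\rm nc}\le\max\,(I(U;Y)-I(U;S))$, where the maximum runs over the admissible pairs $P_{U|S}$, $x(u,s)$ with $|\cU|\le d_{\rm nc}$.
\end{theorem}
\begin{theorem}\label{thm:ln}
We have $C_{\rm nc}\ge I(U;Y)-I(U;S)$ for every admissible pair $P_{U|S}$, $x(u,s)$ that satisfies $I(U;Z)-I(U;Y)<R_K$.
\end{theorem}

\begin{remark}
Theorems~\ref{thm:lc} and~\ref{thm:ln} allow any finite auxiliary alphabet, so they include the sizes $d_{\rm c}+1$ and $d_{\rm nc}+1$ specified in \cite{lee}. Whenever a maximizer in the upper bound satisfies the key condition, the two bounds agree and give the covert capacity.
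\end{remark}

\section{Proof of Upper Bounds}\label{sec:upper}
Call $(U,S,X,Y,Z)$ a \emph{test tuple} if $U$ takes finitely many values, $S\sim P_S$, and the conditional law of $(Y,Z)$ given $(U,S,X)$ is $P_{Y,Z|S,X}$. Its \emph{value} is $I(U;Y)-I(U;S)$. We need one lemma, whose proof closes this section.

\begin{lemma}\label{lem:reduce}
Every test tuple can be replaced by one that has the same marginals $P_X,P_Y,P_Z$, at least the same value, $X=x(U,S)$ for some function $x$, and $|\cU|\le d_{\rm nc}$. If $U$ is independent of $S$, the replacement can keep this property and have $|\cU|\le d_{\rm c}$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:uc} and~\ref{thm:un}]
Both maxima are nonnegative: apply Lemma~\ref{lem:reduce} to any admissible pair after replacing $U$ by a constant. So it suffices to bound each achievable rate $R$.

Take a code of length $n$ from a sequence achieving $R$. Put $J=(M,K)$ and $U_i=(J,Y^{i-1},S_{i+1}^n)$. By the chain rule,
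\[
H(Y^i,S_{i+1}^n|J)-H(Y^{i-1},S_i^n|J)=H(Y_i|U_i)-H(S_i|U_i).
\]
Summed over $i$, the left side telescopes to $H(Y^n|J)-nH(S)$. Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Then $U=(\tau,U_\tau)$ and $(S,X,Y,Z)=(S_\tau,X_\tau,Y_\tau,Z_\tau)$ form a test tuple, and Fano's inequality gives
\begin{align}
(1-P_e)nR-\log2&\le I(M;Y^n|K)\label{eq:fano}\\
&\le H(Y^n)-H(Y^n|J)\nonumber\\
&\le n\big(H(Y)-H(S)-H(Y|U)+H(S|U)\big)\nonumber\\
&=n\big(I(U;Y)-I(U;S)\big).\nonumber
\end{align}
Moreover $\E[b(X)]=\bar b$, and $D(P_Z\|Q_0)\le\Delta$ by data processing. With causal CSI, $S_i$ does not influence $Y^{i-1}$ and is independent of $U_i$, so $U$ is independent of $S$.

Apply Lemma~\ref{lem:reduce} for each $n$. The resulting pairs $P_{U|S}$, $x(u,s)$ lie in a fixed compact set, so they converge along a subsequence. The value, the cost, and $P_Z$ are continuous on this set, and $P_Z\to Q_0$ by Pinsker's inequality. The limit is therefore admissible and has value at least $R$. In the causal case it has $I(U;S)=0$. Compactness also shows that the maxima are attained.
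\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $F:\cU\times\cS\to\cX$ be a random function, independent of $(U,S)$, with $F(u,s)\sim P_{X|U,S}(\cdot|u,s)$. Generate the input as $X=F(U,S)$ and replace $U$ by $(U,F)$. This preserves the marginals and $I(U;S)$, and does not decrease $I(U;Y)$. Now $X$ is a function of $(U,S)$.

For each $u$ of positive probability, let $c_u$ be the concatenation of the PMFs of $S$, $X$, $Y$, and $Z$ given $U=u$. Suppose that $\sum_u\delta(u)c_u=0$ for some nonzero $\delta$. Then $\sum_u\delta(u)=0$. Change $P_U$ to $P_U+\theta\delta$, keeping all conditional laws given $U$. The four marginals stay fixed, so the value
\[
H(Y)-H(S)+\sum_uP_U(u)\big(H(S|U=u)-H(Y|U=u)\big)
\]
is affine in $\theta$. Move $\theta$ in a direction that does not decrease it until some letter has probability zero, and delete that letter. After finitely many such steps the $c_u$ are linearly independent.

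The four blocks of $c_u$ have equal sums, so the $c_u$ span at most $|\cS|+|\cX|+|\cY|+|\cZ|-3$ dimensions. They are also images of the PMFs $P_{S,X|U=u}$ under one linear map, so they span at most $|\cS||\cX|$ dimensions. If $U$ is independent of $S$, then $P_{S|U=u}=P_S$ for all $u$. The steps above preserve this property, and it lowers both counts by $|\cS|-1$.
\end{proof}

\section{Proof of Lower Bounds}\label{sec:lower}
Let $(\xi_a)_{a\in\cA}$ be independent exponential random variables of mean one, indexed by a finite set. For a PMF $p$ on $\cA$, define the \emph{winner of the $p$-race} by
\[
A_p=\argmin_{a:\,p(a)>0}\ \frac{\xi_a}{p(a)}.
\]
Ties have probability zero. The following lemma is proved at the end of this section.

\begin{lemma}\label{lem:race}
Let $p$ and $q$ be PMFs on $\cA$, and let $p(a)>0$. Then $\Pr(A_p=a)=p(a)$, and for every $a'\ne a$,
\begin{equation}\label{eq:race}
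\Pr(A_q=a'\mid A_p=a)\le q(a')\min\left\{2,\frac{p(a)}{q(a)}\right\},
\end{equation}
where $p(a)/0=\infty$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:lc} and~\ref{thm:ln}]
Fix an admissible pair with $I(U;Z)-I(U;Y)<R_K$. We may assume that $I(U;Y)-I(U;S)>0$. Every $R$ slightly below this number is positive and satisfies
\begin{equation}\label{eq:rates}
I(U;Z)-I(U;S)-R_K<R<I(U;Y)-I(U;S).
\end{equation}
We show that such an $R$ is achievable. Boldface letters denote sequences of length $n$. The symbols $P(\bs)$, $P(\bu|\bs)$, $P(\bz|\bu,\bs)$, and so on refer to the $n$-fold product of the single-letter distribution; in particular, $P(\bz)=Q_0^{\times n}(\bz)$. Put $L=|\cK||\cM|$.

\step{1) Codebook generation}
The codebook consists of independent mean-one exponentials $\xi_{k,m,\bu}$, one for each $(k,m,\bu)\in\cK\times\cM\times\cU^n$.

\step{2) Encoding at the transmitter}
Given $(k,m,\bs)$, the encoder finds
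\[
\bU_{k,m}(\bs)=\argmin_{\bu}\ \frac{\xi_{k,m,\bu}}{P(\bu|\bs)}
\]
and applies $x(\cdot,\cdot)$ letter by letter to $\bU_{k,m}(\bs)$ and $\bs$. If $U$ is independent of $S$, then $\bU_{k,m}(\bs)$ does not depend on $\bs$, and the encoder is causal. Thus the analysis below proves both theorems.

\step{3) Decoding at the receiver}
Given $(k,\by)$, the decoder finds the pair $(m',\bu')$ that minimizes $\xi_{k,m',\bu'}/P(\bu'|\by)$, and outputs $m'$.

\smallskip
Write $\bU=\bU_{K,M}(\bS)$. By Lemma~\ref{lem:race}, once we average over the codebook, $(\bU,\bS,\bX,\bY,\bZ)$ has exactly the product distribution. In Steps 4 and 5 we condition on a value $(k,m,\bs,\bu,\by,\bz)$ of $(K,M,\bS,\bU,\bY,\bZ)$ that has positive probability. The codebook is independent of $(K,M,\bS)$ and affects the outputs only through $\bU$. Its conditional law is therefore its law given the event
\[
G=\{\bU_{k,m}(\bs)=\bu\}.
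\]

\step{4) Covertness analysis}
For a fixed codebook,
\begin{equation}\label{eq:output}
\widehat P_{Z^n}(\bz)=\frac1L\sum_{k',m'}\sum_{\bs',\bu'}P(\bs')\,\mathbf 1\{\bU_{k',m'}(\bs')=\bu'\}\,P(\bz|\bu',\bs').
\end{equation}
Given $G$, the indicator has mean at most
\[
\begin{cases}
P(\bu'|\bs')&\text{if }(k',m')\ne(k,m),\\
2P(\bu'|\bs')&\text{if }(k',m')=(k,m)\text{ and }\bu'\ne\bu,\\
P(\bu|\bs')/P(\bu|\bs)&\text{if }(k',m')=(k,m)\text{ and }\bu'=\bu.
\end{cases}
\]
The first line follows from independence, the second from \eqref{eq:race}, and the third from $\Pr(G'|G)\le\Pr(G')/\Pr(G)$ for any event $G'$. Substituting in \eqref{eq:output} and summing gives
\begin{equation}\label{eq:mean}
\E\big[\widehat P_{Z^n}(\bz)\mid G\big]\le\frac{L-1}{L}P(\bz)+\frac2LP(\bz)+\frac{P(\bu,\bz)}{L\,P(\bu|\bs)}.
\end{equation}
Since $\E[\Delta]=\E[\log(\widehat P_{Z^n}(\bZ)/P(\bZ))]$, the conditional form of Jensen's inequality yields
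\begin{equation}\label{eq:covert}
\E[\Delta]\le\E\left[\log\left(1+\frac1L+\frac{P(\bU|\bZ)}{L\,P(\bU|\bS)}\right)\right].
\end{equation}

\step{5) Reliability analysis}
Consider the races on $\cA=\cM\times\cU^n$ that use the exponentials of key $k$, with
\[
p(m',\bu')=\mathbf 1\{m'=m\}P(\bu'|\bs),\qquad q(m',\bu')=P(\bu'|\by)/|\cM|.
\]
The event $G$ says that $A_p=a$, where $a=(m,\bu)$. The decoder finds $A_q$, so an error requires $A_q\ne a$. Summing \eqref{eq:race} over $a'\ne a$ bounds the conditional probability of this by $p(a)/q(a)$. Hence
\begin{equation}\label{eq:error}
\E[P_e]\le\E\left[\min\left\{1,\frac{|\cM|\,P(\bU|\bS)}{P(\bU|\bY)}\right\}\right].
\end{equation}

\step{6) Input cost and choice of the codebook}
Define the single-letter functions
\[
\phi(\rho)=\E\left[\left(e^{R}\frac{P(U|S)}{P(U|Y)}\right)^{\rho}\right],\qquad
\psi(\rho)=\E\left[\left(e^{-R-R_K}\frac{P(U|Z)}{P(U|S)}\right)^{\rho}\right].
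\]
Both equal $1$ at $\rho=0$. Their derivatives there are $R-I(U;Y)+I(U;S)$ and $I(U;Z)-I(U;S)-R-R_K$, which are negative by \eqref{eq:rates}. Fix $\rho\in(0,1)$ at which both functions are less than $1$.

For $r,t\ge0$ we have $\min\{1,t\}\le t^\rho$. Since $(1+t)^\rho\le1+t^\rho$, we also have $\log(1+r+t)\le r+t^\rho/\rho$. As $|\cM|\le2e^{nR}$ and $L\ge e^{n(R+R_K)}$, the bounds \eqref{eq:covert} and \eqref{eq:error} give
\[
\E[P_e+\Delta]\le2\phi(\rho)^n+e^{-nR}+\psi(\rho)^n/\rho=:\epsilon_n^2\longrightarrow0.
\]
The product distribution of $\bX$ gives $\E[\bar b]=\E[b(X)]\le B$. Some codebook therefore satisfies
\[
\bar b+(P_e+\Delta)/\epsilon_n\le B+\epsilon_n.
\]
All terms are nonnegative, so this codebook has $\bar b\le B+\epsilon_n$ and $P_e+\Delta\le\epsilon_n(B+\epsilon_n)$. Thus $R$ is achievable.
\end{proof}

\begin{remark}
Once the codebook is fixed, the encoder is a function of $(M,K,S^n)$, as the model requires. The likelihood encoder of \cite{lee} uses private randomness in addition. The proof also shows that $P_e$ and $\Delta$ decay exponentially, and it needs no slack in the condition $\E[b(X)]\le B$.
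\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:race}]
Write $\xi_a=tp(a)$. Up to a null set, $A_p=a$ exactly when $\xi_c\ge tp(c)$ for all $c\ne a$. Hence
\[
\Pr(A_p=a)=\int_0^\infty p(a)\,e^{-t\sum_cp(c)}\,dt=p(a).
\]

For \eqref{eq:race} we may assume that $q(a')>0$. Write also $\xi_{a'}=t'q(a')$, and put $g(c)=\max\{tp(c),t'q(c)\}$. Up to a null set, $A_p=a$ and $A_q=a'$ hold exactly when $\xi_c\ge g(c)$ for all $c$. For $c=a$ and $c=a'$, this condition says that $(t,t')$ lies in the set $\Omega\subseteq(0,\infty)^2$ on which $g(a)=tp(a)$ and $g(a')=t'q(a')$. On $\Omega$ the density of $(t,t')$ is $p(a)q(a')e^{-g(a)-g(a')}$. Each remaining condition holds independently with probability $e^{-g(c)}$. Therefore
\begin{equation}\label{eq:pair}
\Pr(A_p=a,\,A_q=a')=p(a)q(a')\iint_\Omega e^{-\sum_cg(c)}\,dt\,dt'.
\end{equation}
Now $\sum_cg(c)\ge\max\{t,t'\}$, and $t'\le tp(a)/q(a)$ on $\Omega$. So the integral is bounded by each of
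\[
\int_0^\infty\!\!\int_0^\infty e^{-\max\{t,t'\}}\,dt'\,dt=2
\qquad\text{and}\qquad
\int_0^\infty\!\!\int_0^{tp(a)/q(a)}e^{-t}\,dt'\,dt=\frac{p(a)}{q(a)}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}
We now recover the two examples of \cite{lee}, using the auxiliary variables chosen there. Nothing above depends on this section.

\subsection{The Binary Symmetric Channel}
Let $Y=Z=X\oplus S$, where $S$ is Bernoulli with parameter in $(0,1/2)$. Let $x_0=0$ and $R_K>0$, and impose no cost. Taking $V\sim P_S$ and $X=V\oplus S$ in Theorem~\ref{thm:lc} gives $C_{\rm c}\ge H(S)$. Every admissible pair has $H(Y)=H(S)$, so Theorem~\ref{thm:un} gives $C_{\rm nc}\le H(S)$. Both capacities thus equal $H(S)$.

\subsection{The AWGN Channel}
The additive white Gaussian noise (AWGN) channel has outputs $Y=X+S+N_Y$ and $Z=X+S+N_Z$. Here $S\sim\cN(0,T)$, $N_Y\sim\cN(0,1)$, and $N_Z\sim\cN(0,\sigma^2)$. Let $x_0=0$, $b(x)=x^2$, and $B,T,\sigma^2>0$. Define
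\[
\gamma=\min\left\{1,\frac B{2T}\right\},\quad T^*=(1-\gamma)^2T,\quad P^*=T-T^*,\quad\alpha=\frac{P^*}{P^*+1},
\]
\[
f_{\rm c}(v)=\frac12\log\left(1+\frac{P^*}{T^*+v}\right),\qquad
f_{\rm nc}(v)=-\frac12\log\left(1-\frac{(P^*+\alpha T^*)^2}{(P^*+\alpha^2T^*)(T+v)}\right).
\]
The following are Theorems 7 and 8 of \cite{lee}.

\begin{theorem}\label{thm:gc}
If $R_K>f_{\rm c}(\sigma^2)-f_{\rm c}(1)$, then $C_{\rm c}\ge f_{\rm c}(1)$.
\end{theorem}
\begin{theorem}\label{thm:gn}
If $R_K>f_{\rm nc}(\sigma^2)-f_{\rm nc}(1)$, then $C_{\rm nc}=\frac12\log(1+P^*)$.
\end{theorem}

\begin{proof}[Achievability proof of Theorems~\ref{thm:gc} and~\ref{thm:gn}]
Let $V\sim\cN(0,P^*)$ be independent of $S$, and put $X=V-\gamma S$. Then $X+S\sim\cN(0,T)$, so $P_Z=Q_0$. Also $\E[X^2]=2\gamma T\le B$.

For causal CSI take $U=V$, which gives $I(U;Y)=f_{\rm c}(1)$ and $I(U;Z)=f_{\rm c}(\sigma^2)$. For noncausal CSI take Costa's choice \cite{costa}, $U=V+\alpha(1-\gamma)S$, which gives $I(U;Y)=f_{\rm nc}(1)$ and $I(U;Z)=f_{\rm nc}(\sigma^2)$. In the latter case $U-\alpha Y=(1-\alpha)V-\alpha N_Y$ is independent of $Y$ and has variance $\alpha$. Hence
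\[
I(U;Y)-I(U;S)=h(U|S)-h(U|Y)=\tfrac12\log(P^*/\alpha)=\tfrac12\log(1+P^*).
\]

It remains to run the proof of Section~\ref{sec:lower} with densities. Let $\mu$ be counting measure times Lebesgue measure on $\cA=\cM\times\mathbb R^n$. As in \cite{sfrl,pml}, replace the exponentials of each key by an independent Poisson process $\Pi$ on $\cA\times(0,\infty)$, with intensity $\nu=\mu\times{\rm Leb}$. For a probability density $p$, the ratios $\xi/p(a)$ with $(a,\xi)\in\Pi$ and $p(a)>0$ form a unit-rate Poisson process. Let $A_p$ be the first coordinate of the almost surely unique point with the smallest ratio.

The Mecke equation \cite[Thm.~4.4]{last} states that, for measurable $f\ge0$,
\[
\E\sum_{\substack{w_1,\dots,w_r\in\Pi\\ \text{distinct}}}f(w_1,\dots,w_r,\Pi)=\int\E f\big(w_1,\dots,w_r,\Pi\cup\{w_1,\dots,w_r\}\big)\,d\nu^r.
\]
Apply it with $r=1$ and $r=2$ to the winning points $(a,tp(a))$ and $(a',t'q(a'))$. The probability that $\Pi$ has no point under the graph of a function $g$ is $e^{-\int g\,d\mu}$. We therefore obtain the integrals in the proof of Lemma~\ref{lem:race}, with $\int d\mu$ in place of $\sum_c$. So $A_p$ has density $p$, and for almost every $a$ the following hold given $A_p=a$.
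\begin{itemize}
\item Away from $a$, the law of $A_q$ has a density bounded by the right side of \eqref{eq:race}.
\item The event $A_q=a$ has probability at most $q(a)/p(a)$, because $\Pr(A_p=A_q\in F)\le\int_Fq\,d\mu$ for every measurable $F$.
\end{itemize}
Steps 4 and 5 use only these facts and the independence of the races for different pairs $(k,m)$. Thus \eqref{eq:mean}--\eqref{eq:error} hold with densities. The log-ratios defining $\phi$ and $\psi$ are quadratic polynomials in a Gaussian vector, so $\phi$ and $\psi$ are finite and differentiable near zero. Step 6 then applies unchanged.
\end{proof}

\begin{proof}[Converse proof of Theorem~\ref{thm:gn}]
Take a sequence of codes achieving $R$. Since $M$ is independent of $(K,S^n)$,
\begin{align*}
I(M;Y^n|K)\le I(M;Y^n|K,S^n)&\le\sum_i\big(h(Y_i|S_i)-h(N_Y)\big)\\
&\le\frac n2\log\Big(1+\frac1n\sum_i\E[(X_i+\gamma S_i)^2]\Big).
\end{align*}
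The last step uses $h(Y_i|S_i)\le h(X_i+\gamma S_i+N_{Y,i})$, the Gaussian maximum-entropy bound, and concavity.

Put $r_i=\E[Z_i^2]/(T+\sigma^2)$. Data processing and the maximum-entropy bound give
\[
\Delta\ge D(\widehat P_{Z_i}\|Q_0)\ge\tfrac12(r_i-1-\log r_i).
\]
Hence $r_i\to1$ and $\E[(X_i+S_i)^2]\to T$, uniformly in $i$. The identity $(x+\gamma s)^2=(1-\gamma)x^2+\gamma(x+s)^2-\gamma(1-\gamma)s^2$ now shows that
\[
\limsup_{n\to\infty}\frac1n\sum_i\E[(X_i+\gamma S_i)^2]\le(1-\gamma)B+\gamma^2T=P^*.
\]
Together with \eqref{eq:fano}, this gives $R\le\frac12\log(1+P^*)$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}
The lower bounds of \cite{lee} follow from the two estimates \eqref{eq:covert} and \eqref{eq:error}, and these come from the two halves of inequality \eqref{eq:race}. Both estimates hold at every blocklength. They compare the encoder's weight $P(\bU|\bS)$ with the posterior of the warden and with that of the receiver. The two sides of \eqref{eq:rates} can be read off from them, and the key condition says that the interval between these sides is nonempty.

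We have not addressed the smallest key rate at which the covert capacity can be reached. The schemes of \cite{keyless} generate additional key from the states, and it would be interesting to know whether \eqref{eq:race} shortens their analysis as well.

\begin{thebibliography}{99}
\bibitem{bash} B. A. Bash, D. Goeckel, and D. Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, 2013.
\bibitem{wang} L. Wang, G. W. Wornell, and L. Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.
\bibitem{bloch} M. R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016.
\bibitem{lee} S.-H. Lee, L. Wang, A. Khisti, and G. W. Wornell, ``Covert communication with channel-state information at the transmitter,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~13, no.~9, 2018. Theorem numbers refer to arXiv:1708.02501.
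\bibitem{shannon} C. E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM J. Res. Develop.}, vol.~2, no.~4, 1958.
\bibitem{gp} S. I. Gelfand and M. S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, 1980.
\bibitem{han} T. S. Han and S. Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.
\bibitem{cuff} P. Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
\bibitem{keyless} H. ZivariFard, M. R. Bloch, and A. Nosratinia, ``Keyless covert communication via channel state information,'' \emph{IEEE Trans. Inf. Theory}, 2022; arXiv:2003.03308.
\bibitem{action} H. ZivariFard and X. Wang, ``Covert communication via action-dependent states,'' arXiv:2501.13212.
\bibitem{pml} C. T. Li and V. Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~5, 2021; arXiv:1812.03616.
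\bibitem{sfrl} C. T. Li and A. El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018.
\bibitem{liu} Y. Liu and C. T. Li, ``One-shot information hiding and compound wiretap channels,'' arXiv:2609.22439.
\bibitem{angel} O. Angel and Y. Spinka, ``Pairwise optimal coupling of multiple random variables,'' arXiv:1903.00632.
\bibitem{daliri} M. Daliri, C. Musco, and A. T. Suresh, ``Coupling without communication and drafter-invariant speculative decoding,'' arXiv:2408.07978.
\bibitem{hayashi} M. Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.
\bibitem{hou} J. Hou and G. Kramer, ``Informational divergence approximations to product distributions,'' in \emph{Proc. Canadian Workshop Inf. Theory}, 2013.
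\bibitem{egk} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{costa} M. H. M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, 1983.
\bibitem{last} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}. Cambridge Univ. Press, 2017.
\end{thebibliography}
\end{document}
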